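# Maximal tangents at typical points of overlapping self-affine sets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Käenmäki and Rutar proved that on a self-conformal set, the points with a tangent attaining the Assouad dimension have full Hausdorff dimension. They asked for natural weaker hypotheses. We prove this conclusion for every strongly irreducible planar self-affine set with Hausdorff dimension greater than 1 or Assouad dimension at most 1. No separation, domination or projection condition is assumed. In the remaining range the conclusion can fail. We also obtain the optimal constant in the original theorem.

## 1. Introduction

Let $K\subset\mathbb R^d$ be compact with more than one point, and let $\alpha=\dim_AK$ be its Assouad dimension. A *tangent* at $x\in K$ is a Hausdorff limit of sets $\lambda_k(K-x)\cap B(0,1)$ with $\lambda_k\to\infty$. Every tangent has Hausdorff dimension at most $\alpha$. Write $\mathcal H^\sigma_\infty$ for Hausdorff content and put
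$$G_\sigma=\{x\in K:\ \text{some tangent $F$ at $x$ has }\mathcal H^\sigma_\infty(F)\ge1\}.$$
These sets decrease as $\sigma$ increases, and $G_0=K$.

The set $K$ is *self-embeddable* if for all $z\in K$ and $0<r\le\operatorname{diam}K$ there are $a>0$ and $f:K\to K\cap B(z,r)$ with
$$ar|x-y|\le|f(x)-f(y)|\le a^{-1}r|x-y|.$$
It is *uniformly* self-embeddable if $a$ can be chosen independently of $z$ and $r$.

### Previous results

Käenmäki and Rutar [KR1] proved that a self-embeddable set has a dense set of points with a tangent of $\alpha$-content at least $2^{-\alpha}$. In the uniform case, the points with a tangent of $\alpha$-content at least some $c(K)>0$ have full Hausdorff dimension. They asked whether this last statement holds under natural conditions weaker than self-conformality. In [KR2] they showed that the points with maximal tangents have full dimension in Gatzouras–Lalley carpets, but not in a certain Barański carpet.

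Beyond carpets, typical tangents of self-affine sets were studied under separation and projection conditions in [KKR, BKR]. Weak tangents, whose base point may move, were studied under domination assumptions in [BKY, AR].

### New results

Consider a finite system of invertible affine maps $f_i(x)=A_ix+b_i$ of $\mathbb R^2$, $i\in\mathcal I$, with $\|A_i\|<1$. Let $m(A)$ denote the least singular value of $A$. The system is *strongly irreducible* if no finite non-empty set of lines through $0$ is invariant under all $A_i$. It is *proximal* if $\|A\|/m(A)$ is unbounded over products $A$ of the $A_i$. A probability vector $p$ defines the self-affine measure $\mu=\sum p_if_i\mu$.

**Theorem 1.** *Let $K$ be the attractor of a strongly irreducible planar system, with arbitrary overlaps.*

1. *Let $\mu$ have positive weights. If $\dim\mu>1$ or $\alpha\le1$, then $\mu$-almost every point lies in $G_\alpha$.*
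2. *If $\dim_HK>1$ or $\alpha\le1$, then $\dim_HG_\alpha=\dim_HK$.*
3. *In the remaining case $\dim_HK\le1<\alpha$, we have $\dim_HG_1=\dim_HK$. This is sharp: there is such a set $K$ for which, outside a set of dimension less than $\dim_HK$, every tangent lies in a line.*

The next theorem strengthens the results of [KR1] under their original hypotheses.

**Theorem 2.** *Let $K\subset\mathbb R^d$ be compact.*

1. *For every $\sigma>0$, the set $K\setminus G_\sigma$ is covered by countably many compact subsets of $K$, each of Assouad dimension less than $\sigma$.*
2. *If $K$ is self-embeddable, then $G_\alpha$ is residual in $K$.*
3. *If $K$ is uniformly self-embeddable, then $\dim_HG_\alpha=\dim_HK$.*

Thus $2^{-\alpha}$ and $c(K)$ are both replaced by $1$. No larger absolute constant is possible, since $\mathcal H^\alpha_\infty(B(0,1))\le2^\alpha$ and $\alpha$ can be arbitrarily small.

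The main step towards Theorem 1 is a projection theorem.

**Theorem 3.** *Let $\mu$ be a self-affine measure with positive weights for a strongly irreducible, proximal planar system. If $\dim\mu>1$, then for some $t>0$ all orthogonal projections of $\mu$ onto lines have densities, and these are uniformly bounded in $L^{1+t}$.*

For the dimensions of such projections see [BHR, P]. Algom, Rodriguez Hertz and Wang [ARW, Theorem 1.3] recently proved absolute continuity of all projections for a class of strongly irreducible, proximal self-affine measures, also by Littlewood–Paley methods. We need a uniform bound under the sole hypothesis $\dim\mu>1$, and a criterion that is stable under perturbation of the weights. We give an independent proof and claim no priority where the results overlap.

## 2. Proof of Theorem 2

For a bounded set $E$, let $n_E(\Lambda)$ be the largest size of a subset that, for some $r>0$, is $r$-separated and has diameter at most $\Lambda r$. Then
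$$\dim_AE=\limsup_{\Lambda\to\infty}\frac{\log n_E(\Lambda)}{\log\Lambda}.$$
Assouad dimension is finitely stable and is unchanged by taking closures.

Let $0<\varepsilon<1$. Call a finite set $P$ of diameter $D>0$ a *$(\sigma,\varepsilon)$-pattern* if every partition $P=\bigcup P_i$ satisfies
$$\sum_i\max\{\operatorname{diam}P_i,\varepsilon D\}^\sigma\ge(1-\varepsilon)D^\sigma .$$
The following lemma is a finite form of Furstenberg's microset principle [Fu].

**Lemma 4.** *If $E$ contains no $(\sigma,\varepsilon)$-pattern, then $\dim_AE<\sigma$.*

*Proof.* Choose $0<\sigma'<\sigma$ with $(1-\varepsilon)\varepsilon^{\sigma'-\sigma}\le1$. We show by induction on $\#P$ that an $r$-separated set $P\subset E$ of diameter $D>0$ has $\#P\le(D/\varepsilon r)^{\sigma'}$.

Take a partition violating the pattern inequality, and put $\ell_i=\max\{\operatorname{diam}P_i,\varepsilon D\}$. Each $P_i$ is a proper subset of $P$. Hence $\#P_i\le(\ell_i/\varepsilon r)^{\sigma'}$, by induction or, for a singleton, because $\ell_i\ge\varepsilon r$. Finally,
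$$\sum\ell_i^{\sigma'}\le(\varepsilon D)^{\sigma'-\sigma}\sum\ell_i^\sigma\le D^{\sigma'}.\qquad\square$$

**Part 1.** For $k\ge2$, let $Y_k$ be the set of points of $K$ that lie in no $(\sigma,1/k)$-pattern $P\subset K$ of diameter at most $1/k$. Applying Lemma 4 to small pieces of $Y_k$ gives $\dim_A\overline{Y_k}<\sigma$.

A point $x\in K\setminus\bigcup Y_k$ lies in $(\sigma,1/k)$-patterns $P_k$ of diameters $D_k\to0$. Along a subsequence, $D_k^{-1}(K-x)\cap B(0,1)$ converges to a tangent $F$. A finite open cover $\{U_i\}$ of $F$ eventually covers $D_k^{-1}(P_k-x)$. Therefore $\sum\max\{\operatorname{diam}U_i,1/k\}^\sigma\ge1-1/k$. Letting $k\to\infty$ gives $\mathcal H^\sigma_\infty(F)\ge1$.

**Part 2.** We may assume $\alpha>0$. Let $Y_1,Y_2,\dots$ now denote the compact sets from part 1 with $\sigma=\alpha$. Every non-empty relatively open subset of $K$ contains a bi-Lipschitz copy of $K$. So each $Y_k$ is nowhere dense in $K$.

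**Part 3.** We use a Cantor construction, as in [KR1]. All balls are centred in $K$ and have radius at most $\operatorname{diam}K$. There are two operations.

*Avoiding $Y_k$.* There is $\delta_k\in(0,1/2)$ such that every ball of radius $r$ contains a ball of radius $\delta_kr$ disjoint from $Y_k$. Otherwise, for arbitrarily small $\delta$, some set $K\cap B(z,r/2)$ lies within $\delta r$ of $Y_k$. Embed a finite subset of $K$ there and move its points to $Y_k$. This gives $n_K(\Lambda)\le n_{Y_k}(2a^{-2}\Lambda)$ for all $\Lambda$, a contradiction.

*Branching.* Fix $0\le s<\dim_HK$. For a suitable small $\delta$, the set $K$ contains $N\ge\rho^{-s}$ points that are $\delta$-separated, where $\rho=a\delta/6$. Embedding them in $B(z,r/2)$ shows that $B(z,r)$ contains $N$ balls of radius $\rho r$ at mutual distance at least $\rho r$.

Branch $n_1$ times, avoid $Y_1$, branch $n_2$ times, avoid $Y_2$, and so on. Take $n_k\ge k\log(1/(\delta_1\cdots\delta_k))$. After $n$ branchings there are $N^n$ balls at mutual distance at least $\rho^{n+o(n)}$. By the mass distribution principle the limit set has dimension at least $s$. It lies in $G_\alpha$. $\square$

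## 3. Notation and quoted results

Rescale so that $K\subset B(0,1/2)$. For a word $u=i_1\dots i_n$, write $f_u=f_{i_1}\circ\dots\circ f_{i_n}$ and $K_u=f_u(K)$. Define the products $A_u$ and $p_u$ likewise, and fix a point $x_u\in K_u$. For $0<r<1$, let $\mathcal W_r$ be the set of words $u$ with $\|A_u\|\le r$ that have no proper prefix with this property. Put $a=\min_im(A_i)$.

We allow zero weights, but $K$ is always the attractor of the whole system. Call $p$ *admissible* if the maps with $p_i>0$ form a strongly irreducible, proximal system. Let $\omega$ have law $p^{\mathbb N}$, let $\Pi\omega\in K$ be the point it codes, and put $B_n=A_{\omega_1\dots\omega_n}^T$. Facts (F1)–(F4) concern admissible $p$.

**(F1) Random products** [BL]. There are exponents $0<\chi_1<\chi_2$ with the following property. For each $\varepsilon>0$, uniformly in unit vectors $\theta$, the quantities
$$\log|B_n\theta|+n\chi_1,\qquad\log\|B_n\|+n\chi_1,\qquad\log m(B_n)+n\chi_2$$
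have modulus at most $\varepsilon n$ outside an event of exponentially small probability. There is a unique probability measure $\nu=\sum p_iA_i^T\nu$ on the projective line. For some $\kappa>0$ it satisfies $\nu(J)\le C|J|^\kappa$ for all arcs $J$. The exponents are continuous in $p$ at admissible vectors [FK].

**(F2) Fourier decay.** Let $z$ be the slope of a $\nu$-random line in an orthonormal frame. For some $\kappa\in(0,1]$, uniformly in the frame,
$$|\mathbb Ee^{i\tau z}|\le C|\tau|^{-\kappa},\qquad\mathbb P(|z|>R)\le CR^{-\kappa}.$$

The second bound follows from (F1). The first follows from [Li, Theorem 1.5], which concerns the stationary measure of a Zariski dense walk on $SL_2(\mathbb R)$ with an exponential moment. That theorem gives $\varepsilon_0,\varepsilon_1>0$ such that $|\int e^{i\tau\varphi}g\,d\nu|\le\tau^{-\varepsilon_1}$ for large $\tau$, whenever
$$|g|\le1,\qquad|\varphi'|\ge\tau^{-\varepsilon_0}\text{ on }\operatorname{supp}g,\qquad\|\varphi\|_{C^2}+\operatorname{Lip}g\le\tau^{\varepsilon_0}.$$
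To apply it, normalise the determinants to $\pm1$ and pass to the induced walk on $SL_2(\mathbb R)$. This walk satisfies the hypotheses and has the same stationary measure. Let $g$ cut off an arc of length comparable to $\tau^{-\varepsilon_0/4}$ around the pole of the slope function. Let $\varphi$ be the slope, smoothed inside that arc. The measure of the arc is bounded by (F1).

**(F3) Ledrappier–Young formula** [BK], in the form stated in [HR, Theorem 1.2]. The measure $\mu$ is exact dimensional. If its projection onto $\nu$-almost every line has dimension 1, then
$$\dim\mu=1+\frac{I(p)-\chi_1}{\chi_2},$$
where $I(p)$ is the mutual information of $\omega_1$ and $\Pi\omega$.

**(F4)** [HR, Theorem 1.1]. Suppose $p$ is positive and the maps have no common fixed point. Suppose also that, for some $c>0$, distinct words of each length $n$ give maps at norm distance at least $c^n$. Then, with $h=-\sum p_i\log p_i$,
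$$\dim\mu=\min\{2,\ h/\chi_1,\ 1+(h-\chi_1)/\chi_2\}.$$

**(F5)** [O]. For $E\subset\mathbb R^2$, the lines onto which the projection of $E$ has Assouad dimension less than $\min\{1,\dim_AE\}$ form a set of Hausdorff dimension zero.

## 4. Projections

Let $p$ be admissible. Identify $\xi\in\mathbb R^2$ with the map $x\mapsto\langle\xi,x\rangle$, and let $\mu_\xi$ be the image of $\mu$ under this map. For a linear map $L:\mathbb R^2\to\mathbb R^k$ with $k\in\{1,2\}$, and for $0<t\le1$, put
$$Z_t(L)=\int_{\mathbb R^k}L\mu(B(x,1))^{1+t}dx\ \asymp\ \int\mu\{y:|L(x-y)|\le1\}^t\,d\mu(x).\tag{1}$$
Both sides are comparable to $\sum_QL\mu(Q)^{1+t}$, summed over a grid of cubes of side $1/2$.

Say that $H(b)$ holds if there are $t$ and $C$ with $Z_t(\xi)\le C|\xi|^{-bt}$ for all $\xi\ne0$. By (1) and Jensen's inequality, $t$ may then be decreased. By Markov's inequality, $H(b)$ gives
$$\mu_\xi\{x:\mu_\xi(B(x,r))>M(r/|\xi|)^b\}\le CM^{-t}\qquad(r,M>0).\tag{2}$$

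For $u\in\mathcal W_r$, let
$$q_u=\sum\{p_v:v\in\mathcal W_r,\ \operatorname{dist}(K_u,K_v)\le r\}.$$
Consider the finite-scale condition
$$\max_{|\theta|=1}\sum_{u\in\mathcal W_r}p_u\log\big(q_u|A_u^T\theta|^{-s}\big)<0\quad\text{for some }r.\tag{$*_s$}$$
Terms with $p_u=0$ are omitted. Since $p_u\le q_u\le1$, this condition is open in $p$, including at the boundary of the simplex.

**Proposition 5.** *Let $0<s\le1$. If $s<\dim\mu$, then $(*_s)$ holds. If $(*_s)$ holds, then so does $H(s)$.*

Put $\phi_r=(2r)^{-1}1_{[-r,r]}$. Then $H(1)$ says that $\phi_r*\mu_\theta$ is bounded in $L^{1+t}$, uniformly in $r$ and in unit vectors $\theta$. So Theorem 3 follows from Proposition 5 by weak compactness.

*Proof of the first assertion.* We have $q_u\le\mu(B(x,3r))$ for all $x\in K_u$. By Fatou's lemma, as $r\to0$,
$$\sum p_u\log q_u\le\int\log\mu(B(x,3r))\,d\mu(x)\le(\dim\mu-o(1))\log r.$$
Words in $\mathcal W_r$ have length comparable to $\log(1/r)$ and satisfy $\|A_u\|>ar$. Fix $\varepsilon>0$ and sum (F1) over these lengths. This shows that the words with $|A_u^T\theta|<r^{1+\varepsilon}$ have total weight $o(1)$, uniformly in $\theta$. Also $|A_u^T\theta|\ge r^C$ for every word in $\mathcal W_r$. Hence
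$$\sum p_u\log|A_u^T\theta|\ge(1+o(1))\log r,$$
and $(*_s)$ follows. $\square$

For the second assertion, assume $(*_s)$. The statement $H(0)$ is trivial. We assume $H(b)$ for some $0\le b<s$ and increase $b$ by an amount **independent of $b$ and $t$**. The idea of combining a dimension bound with Fourier decay goes back to Shmerkin [S]. Here the Fourier decay is that of the direction of projection.

### Step 1: a better exponent for balls

We claim that there is $c_0\in(0,1]$, independent of $b$ and $t$, such that for all sufficiently small $t$,
$$\mu\{x:\mu(B(x,\Delta))>M\Delta^{b+c_0}\}\le CM^{-t}\qquad(0<\Delta\le1,\ M>0).\tag{3}$$

Fix $r$ as in $(*_s)$. We have $b\le s$ and $|A_u^T\theta|\le1$. Taylor's theorem therefore gives $c_1,t_0>0$, independent of $b$, such that
$$\sum_{u\in\mathcal W_r}p_u\big(q_u|A_u^T\theta|^{-b}\big)^t\le e^{-c_1t}\qquad(0<t\le t_0,\ |\theta|=1).$$

Let $L$ be invertible with $m(L)\ge2/r$. The cylinders $K_u$ that meet $L^{-1}B(x,1)$ are within distance $r$ of one another. So their total weight is at most $q_u$ for each such $u$. Apply Hölder's inequality to $\mu=\sum p_uf_u\mu$ and integrate in $x$. This gives
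$$Z_t(L)\le\sum p_uq_u^tZ_t(LA_u).$$

Choose a unit vector $e_1$ with $L^Te_1=\|L\|\theta$ and $|\theta|=1$. Then $\|LA_u\|\ge\|L\||A_u^T\theta|$. Hence $V(L)=\|L\|^{bt}Z_t(L)$ satisfies
$$V(L)\le e^{-c_1t}\max_uV(LA_u).$$
Moreover, $V$ is bounded on all invertible matrices, by $H(b)$ and the inequality $Z_t(L)\le CZ_t(L^Te_1)$, which follows from (1).

Starting from $L=\Delta^{-1}\mathrm{Id}$, we can iterate $c_2\log(1/\Delta)-O(1)$ times, where $c_2>0$ depends only on $\min_{u\in\mathcal W_r}m(A_u)$. Thus
$$Z_t(\Delta^{-1}\mathrm{Id})\le C\Delta^{(b+c_0)t},\qquad c_0=\min\{1,c_1c_2\}.$$
Markov's inequality gives (3).

### Step 2: cancellation in typical directions

Let $\psi=\phi_1-\phi_2$. This function is even and is supported in $[-2,2]$. It satisfies
$$\|\psi-\psi(\cdot-h)\|_1\le C|h|,\qquad|\hat\psi(\tau)|^2\le CW(\tau),\quad\text{where }W(\tau)=\min\{\tau^2,\tau^{-2}\}.$$
Put $\mathcal E(F,\lambda)=\int(|F|-\lambda)_+$. This is 1-Lipschitz in $F\in L^1$, and it is at most $\min\{\|F\|_1,\|F\|_2^2/\lambda\}$.

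Set $\gamma=c_0/8$ and $\eta_0=\gamma\kappa/4$. Let $\varepsilon>0$ be a sufficiently small constant, and let $T$ be large. We use two conventions.

- $X\lessapprox Y$ means $X\le CT^{C_0\varepsilon}Y$, where $C_0$ depends only on the system and on $p$.
- A quantity is *negligible* if it is at most $CT^{-c}$ for some $c>0$.

The constants $C$ and $c$ may depend on $b$, $t$ and $\varepsilon$. We claim that
$$\int\sup_{T^{-\varepsilon}\le\ell\le T^\varepsilon}\mathcal E\big(\psi*\mu_{\ell T\theta},\,T^{-b-\eta_0}\big)\,d\nu(\theta)\quad\text{is negligible.}\tag{4}$$
Here a line is represented by either of its unit vectors.

*Localising the direction.* Put $\delta=T^{-1/2}$ and $\Delta=\delta^{1-2\gamma}$. Choose $n$ with $e^{-(\chi_2-\chi_1)n}\asymp\delta^{1+\gamma}$. If $\Theta$ has law $\nu$ and is independent of $B_n$, then the line $B_n\Theta$ has law $\nu$.

Condition on $B_n$. By the singular value decomposition, this line is spanned by $e_1+\rho ze_2$. Here $(e_1,e_2)$ is a fixed orthonormal frame, $\rho=m(B_n)/\|B_n\|$, and $z$ satisfies (F2). By (F1), after discarding a negligible set of values of $B_n$, we have
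$$\delta^{1+\gamma}\lessapprox\rho\lessapprox\delta^{1+\gamma}.$$
The event $|z|>T^\varepsilon$ is also negligible, and the integrand in (4) is at most 2. So it suffices to treat the vectors $\ell T(e_1+\rho ze_2)$ with $|z|\le T^\varepsilon$ and $T^{-\varepsilon}/2\le\ell\le T^\varepsilon$.

*Discarding heavy cylinders.* Choose $k$ with $e^{-\chi_1k}\asymp\delta$. There is $r$ with $\delta\le r\lessapprox\delta$ such that all words $u\in\mathcal I^k$, apart from a family of negligible weight, satisfy
$$\|A_u\|\le r,\qquad|A_u^Te_1|\gtrapprox\delta,\tag{5}$$
$$\mu\{x:|\langle e_1,x-x_u\rangle|\le2r\}\le T^\varepsilon(3r)^b,\qquad\mu(B(x_u,3\Delta))\le T^\varepsilon(4\Delta)^{b+c_0}.\tag{6}$$
Indeed, (5) follows from (F1). Note that $r\le\Delta$. If $u$ satisfies (5) but not (6), then all of $K_u$ lies in the exceptional set given by (2) at radius $3r$, or in that given by (3) at radius $4\Delta$, with $M=T^\varepsilon$. We retain only the words satisfying (5) and (6).

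The image of $f_u\mu$ under $Te_1$ is a translate of $\mu_{TA_u^Te_1}$. By (2) at radius 2, we can remove negligible mass from it to obtain a measure $\beta_u$ with $\sup_x\beta_u(B(x,1))\lessapprox(T\delta)^{-b}$. Consequently
$$\int\frac{|\hat\beta_u(\tau)|^2}{1+\tau^2}\,d\tau=\pi\iint e^{-|x-y|}\,d\beta_u(x)\,d\beta_u(y)\lessapprox(T\delta)^{-b}.\tag{7}$$
None of these choices depends on $z$ or $\ell$.

*Replacing the change of direction by translations.* Put $h_u=\langle e_2,x_u\rangle$, and let $\beta_{u,z}$ be $\beta_u$ translated by $T\rho zh_u$. For $x\in K_u$,
$$\big|T\langle e_1+\rho ze_2,x\rangle-T\langle e_1,x\rangle-T\rho zh_u\big|\le T\rho|z|r\lessapprox\delta^\gamma.$$
Let $D_\ell$ denote push-forward by $x\mapsto\ell x$. Uniformly over the $z$ and $\ell$ under consideration, $\psi*\mu_{\ell T(e_1+\rho ze_2)}$ is therefore within negligible $L^1$ distance of
$$F_{z,\ell}=\psi*D_\ell\sum_up_u\beta_{u,z}.$$

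Partition $\mathbb R$ into intervals $J$ of length $r$, and write $u\in J$ if $\langle e_1,x_u\rangle\in J$. Since $\rho|z|\le r$ and $\ell Tr\ge1$, the contributions of different $J$ to $F_{z,\ell}$ have supports of bounded overlap. Plancherel's theorem gives
$$\sup_\ell\|F_{z,\ell}\|_2^2\lessapprox Q(z):=\sum_J\int W(\tau)\Big|\sum_{u\in J}p_ue^{-i\tau T\rho zh_u}\hat\beta_u(\tau)\Big|^2d\tau.$$

*Averaging.* The non-negative function $Q$ is defined for all $z$, so we may average it over the unrestricted law of $z$. For $N>0$,
$$W(\tau)\min\{1,|\tau N|^{-\kappa}\}\le\frac{C\min\{1,N^{-\kappa}\}}{1+\tau^2}.$$
Expand the square in $Q$ and use (F2), Cauchy–Schwarz and (7). We obtain
$$\mathbb EQ\lessapprox(T\delta)^{-b}\sum_J\sum_{u,v\in J}p_up_v\min\{1,(T\rho|h_u-h_v|)^{-\kappa}\}.$$
Fix $u\in J$ and split the sum over $v\in J$ into two parts.

- If $|h_u-h_v|\le\Delta$, then $K_v\subset B(x_u,3\Delta)$. By (6), these words have total weight $\lessapprox\Delta^{b+c_0}\le\delta^{b+4\gamma}$.
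- The other words have total weight $\lessapprox\delta^b$, again by (6). For them, $T\rho|h_u-h_v|\gtrapprox\delta^{-\gamma}$.

Hence
$$\mathbb EQ\lessapprox(T\delta)^{-b}\delta^{b+\gamma\kappa}=T^{-b-2\eta_0}.$$
For small $\varepsilon$, the quantity $T^{b+\eta_0}\mathbb EQ$ is negligible, even after multiplication by $T^{C_0\varepsilon}$. This proves (4). Fix such an $\varepsilon\le\eta_0/4$.

### Step 3: all directions

Fix $\vartheta\in(0,1)$ with $(\chi_2-\chi_1)(1-\vartheta)>4\vartheta\chi_1$. Let $R=|\xi|$ be large and put $T=R^\vartheta$. Choose $n$ with $Re^{-\chi_1n}\asymp T$.

Let $\Theta$ be a unit vector spanning a $\nu$-random line, independent of $B_n$. The sine of the angle between $B_n\xi$ and $B_n\Theta$ is at most
$$\frac{|\det B_n|\,|\xi|}{|B_n\xi|\,|B_n\Theta|}.$$
By (F1), outside a negligible event this is at most $T^{-2}$, and $T^{1-\varepsilon}\le|B_n\xi|\le T^{1+\varepsilon}$. Also $\|\psi*\mu_\zeta-\psi*\mu_{\zeta'}\|_1\le C|\zeta-\zeta'|$. Thus (4) shows that
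$$\sum_{u\in\mathcal I^n}p_u\,\mathcal E(F_u,T^{-b-\eta_0})\quad\text{is negligible, uniformly in the direction of }\xi.\tag{8}$$
Here $F_u=\psi*(f_u\mu)_\xi$, which is a translate of $\psi*\mu_{A_u^T\xi}$.

Put $S=T^{1+\varepsilon}$. Retain the words $u$ with
$$|A_u^T\xi|\le S,\qquad\mu_\xi\big(B(\langle\xi,x_u\rangle,5S)\big)\le T^\varepsilon(6S/R)^b.$$
By (F1) and (2), the discarded weight is negligible. A retained $F_u$ is supported in $B(\langle\xi,x_u\rangle,2S)$. So the retained words for which $F_u$ is non-zero at a given point have total weight at most $T^\varepsilon(6S/R)^b$.

Truncate each retained $F_u$ at absolute value $T^{-b-\eta_0}$ and sum with weights $p_u$. By (8), we obtain a decomposition
$$\psi*\mu_\xi=g+h,\qquad\|g\|_\infty\le6R^{-b-\eta_1},\qquad\|h\|_1\le CR^{-c}.$$
Here $\eta_1=\vartheta\eta_0/2$ is independent of $b$ and $t$.

The function $F=\psi*\mu_\xi$ satisfies $|F|\le1$ and $\|F\|_1\le2$. Wherever $|F|>2\|g\|_\infty$, we have $|F|\le2|h|$. With $t'=\min\{1,c/2\}$, it follows that
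$$\|\psi*\mu_\xi\|_{1+t'}^{1+t'}\le2(2\|g\|_\infty)^{t'}+2\|h\|_1\le C|\xi|^{-(b+\eta_1)t'}.\tag{9}$$

### Step 4: iteration

Fix an irrational $\eta\in(0,\eta_1]$. We only use values $b\in\{0,\eta,2\eta,\dots\}$, so $b+\eta\ne1$. For a unit vector $\theta$, put $g_j=\phi_{2^{-j}}*\mu_\theta$. By scaling and (9),
$$\|g_j-g_{j-1}\|_{1+t'}^{1+t'}=2^{jt'}\|\psi*\mu_{2^j\theta}\|_{1+t'}^{1+t'}\le C2^{jt'(1-b-\eta)}.$$
Summing the norms as a geometric series gives
$$Z_{t'}(2^j\theta)\asymp2^{-jt'}\|g_j\|_{1+t'}^{1+t'}\le C2^{-jt'\min\{1,b+\eta\}}.$$
By (1), this is $H(\min\{1,b+\eta\})$. After finitely many steps we reach an exponent at least $s$. Since $Z_t$ is bounded, $H(s)$ follows. This proves Proposition 5 and Theorem 3. $\square$

## 5. Sets of positive measure

**Proposition 6.** *Suppose the system is strongly irreducible and $p$ is positive. Let $Y\subset K$ be compact with $\mu(Y)>0$. Then $\dim_AY\ge\min\{1,\alpha\}$. If $\dim\mu>1$, then $\dim_AY=\alpha$.*

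*Proof.* By martingale convergence there are words $w_n$ with $\mu(f_{w_n}^{-1}Y)\to1$. For any such sequence put $Y_n=K\cap f_{w_n}^{-1}Y$. Since $\mu\ge p_vf_v\mu$,
$$\mu(f_v^{-1}Y_n)\to1\quad\text{for every fixed word }v.\tag{10}$$
In particular, $Y_n\to K$ in the Hausdorff metric.

Let $\mathcal M$ be the set of limits of $A_{w_n}/\|A_{w_n}\|$ along all such sequences. It is non-empty and compact. By (10), it is invariant under $M\mapsto MA_i/\|MA_i\|$. For $M\in\mathcal M$, the set $MK$ is a limit of rescaled translates of subsets of $Y$. So $n_{MK}(\Lambda)\le n_Y(2\Lambda)$, and hence $\dim_AMK\le\dim_AY$.

If some $M\in\mathcal M$ is invertible, both assertions follow. Otherwise the system is proximal, and the lines $(\ker M)^\perp$ form a non-empty compact set invariant under all $A_i^T$. This set carries a stationary measure, which must be $\nu$. It therefore has positive Hausdorff dimension, and (F5) gives the first assertion.

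Now suppose also that $\dim\mu>1$. Below, constants depend only on the system and on $\mu$. By Theorem 3 and Hölder's inequality, there is $c>0$ such that
$$\text{every projection of a compact set of $\mu$-measure at least $1/2$ has length at least }c.\tag{11}$$

Let $y_1,\dots,y_N\in K$, with $N\ge2$, form an $r$-separated set of diameter at most $\Lambda r$. Choose $u_k\in\mathcal W_{r/3}$ with $y_k\in K_{u_k}$. Let $i$ range over $\mathcal I$ together with the empty word. By (10), we can fix $n$ so that $\mu(f_{iu_k}^{-1}Y_n)\ge1/2$ for all $i$ and $k$. Put $A=A_{w_n}$ and $\rho=m(A)/\|A\|$. Take a unit vector $\theta$ with $|A\theta|=\|A\|$.

By irreducibility, the vectors $A_i^T\theta$ span the plane. By compactness, $\sum_i|M^TA_i^T\theta|\ge c\|M\|$ for every matrix $M$, uniformly in $\theta$. So for some $i$,
$$\sum_k|A_{iu_k}^T\theta|\ge cNr.$$
The sets $E_k=Y_n\cap K_{iu_k}$ are at mutual distance at least $ar/3$, and their union $E$ has diameter at most $2\Lambda r$. By (11), the lengths of their projections onto $\mathbb R\theta$ sum to at least $cNr$.

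Tile the plane by cells with side $\rho r$ along $\theta$ and side $r$ across $\theta$. Each cell meets $O(1)$ of the sets $E_k$. Hence $E$ meets at least $cN/\rho$ cells. On the other hand, $E$ is covered by $O(1/\rho)$ rectangles of size $\rho\Lambda r\times\Lambda r$ with the same orientation. So the part of $E$ in one of these rectangles meets at least $cN$ cells.

The map $f_{w_n}$ sends $E$ into $Y$. It sends the cells to a square grid of side $m(A)r$, and the rectangle to a square of side $\Lambda m(A)r$. Thus $n_Y(2\Lambda)\ge cN$. We have shown that $n_Y(2\Lambda)\ge c\,n_K(\Lambda)$ for all $\Lambda\ge1$, so $\dim_AY=\alpha$. $\square$

Proposition 6 and Theorem 2(1) prove Theorem 1(1). They also show that $\mu$-almost every point lies in $G_{\min\{1,\alpha\}}$, whatever the value of $\dim\mu$.

## 6. Measures of nearly full dimension

**Proposition 7.** *Suppose the system is strongly irreducible and proximal, and let $0<s<\dim_HK$. After adding finitely many maps $f_u$ to the system, there is a self-affine measure with positive weights and dimension at least $s$.*

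Adding such maps changes neither $K$ nor strong irreducibility. So Propositions 6 and 7, with Theorem 2(1), give Theorem 1(2) and the first assertion of Theorem 1(3) for proximal systems. A non-proximal system has bounded distortion. Its attractor is therefore uniformly self-embeddable, and Theorem 2(3) applies.

*Proof.* As in [MS], we pass to a subsystem preserving a cone. We then select maps that are separated jointly in position and direction.

*Cones.* The projective closure of the semigroup of linear parts contains a rank-one matrix $P$. By strong irreducibility, the sets of lines $\mathcal U=\{A_u\operatorname{im}P\}$ and $\mathcal V=\{A_v^{-1}\ker P\}$ are infinite. For all $U\in\mathcal U$ and $V\in\mathcal V$, the closure contains a matrix $P_{U,V}$ with image $U$ and kernel $V$.

Choose four distinct lines $U_1,U_2\in\mathcal U$ and $V_1,V_2\in\mathcal V$. Surround them by disjoint closed arcs $C_1,C_2,D_1,D_2$ respectively, and put $\mathcal C=C_1\cup C_2$. There are projective neighbourhoods $O_k$ of $P_{U_k,V_k}$, and $c_*\in(0,1)$, such that every invertible $A\in O_k$ has these properties:

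- its eigenvalues have different moduli, and its eigenlines lie in $C_k$ and $D_k$;
- it maps $\mathcal C$ into $C_k$;
- $|Ax|\ge c_*\|A\||x|$ whenever $\mathbb Rx\in\mathcal C$.

Given finitely many non-zero matrices $M$, we can choose $U$ and $V$ so that all the products $P_{U_k,V}MP_{U,V_k}$ are non-zero. They are then multiples of $P_{U_k,V_k}$. So there are words $u,v$ with $A_uMA_v\in O_k$ for all these $M$.

Applying this to two disjoint cylinders gives compositions $g_1,g_2$ with linear parts in $O_2$ and with $g_1K\cap g_2K=\emptyset$. By compactness, there is also a finite list of pairs $(u,v)$ such that each non-zero $M$ has $A_uMA_v\in O_1$ for some pair on the list.

*Selection.* Fix $s<s'<s''<\dim_HK$. Classify the words $w\in\mathcal I^n$ by a suitable pair $(u,v)$ and by the dyadic sizes $a_1\ge a_2$ of the singular values of $A_{uwv}$, rounded down. There are $O(n^2)$ classes. For one of them, the union of the cylinders $K_w$ has $s''$-content at least $c/n^2$.

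Let $\mathcal G$ consist of the maps $f_{uwv}$ from this class. Fix a ball $B$ containing $f_v^{-1}K$ for all $v$ on the list. With constants independent of $n$,
$$\mathcal H^{s''}_\infty\Big(\bigcup_{g\in\mathcal G}g(B)\Big)\ge c/n^2.$$
Let $g$ act on $X=K\times\mathcal C$ by $\hat g(x,\ell)=(g(x),A_g\ell)$, where $A_g$ is its linear part. Choose a maximal subfamily $\Gamma\subset\mathcal G$ for which the sets $\hat g(X)$ are disjoint.

For each $g'\in\mathcal G$ there are $g\in\Gamma$ and a point $(z,\ell)\in\hat g(X)\cap\hat g'(X)$. The component of $A_{g'}x$ across $\ell$ is at most $|\det A_{g'}||x|/(c_*\|A_{g'}\|)$. Thus $g'(B)$ lies in a rectangle centred at $z$, with sides $O(a_1)$ along $\ell$ and $O(a_2)$ across it.

The map $A_g^{-1}$ expands by at most $1/(c_*a_1)$ along $\ell$, and by at most $1/a_2$ in any direction. Hence $g'(B)\subset g(B')$ for a fixed ball $B'$.

Put $\Phi(\sigma)=a_1^{\min\{\sigma,1\}}a_2^{\max\{\sigma-1,0\}}$. Each ellipse $g(B')$ has $s''$-content $O(\Phi(s''))$, so $\#\Gamma\cdot\Phi(s'')\ge c/n^2$. Since $a_1$ is exponentially small in $n$,
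$$\#\Gamma\cdot\Phi(s')\to\infty.\tag{12}$$

*Dimension of the subsystem.* Let $\Psi=\Gamma\cup\{g_1,g_2\}$. This system is proximal and has no common fixed point. It is strongly irreducible, because a finite invariant set of lines would consist of eigenlines common to matrices in $O_1$ and $O_2$.

The sets $\hat g(X)$, $g\in\Psi$, are disjoint compact subsets of $X$, and the maps $\hat g^{-1}$ are Lipschitz. So distinct words of length $k$ send a given point of $X$ to points at distance at least $c^k$. Evaluation at that point is $C^k$-Lipschitz on these compositions, with respect to the norm distance. Thus the separation hypothesis of (F4) holds.

Give $\Psi$ equal weights. For large $n$,
$$h\ge\log\#\Gamma,\qquad\chi_1\le-\log(c_*a_1),\qquad\chi_1+\chi_2\le-\log(a_1a_2).$$
By (12), for large $n$ we have $h\ge s'\chi_1$ if $s'\le1$, and $h\ge\chi_1+(s'-1)\chi_2$ if $s'>1$. By (F4), the measure has dimension at least $s'$.

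*Making all weights positive.* Add $\Psi$ to the original system. The measure just constructed corresponds to an admissible vector $p^0$. Let $p$ be a positive vector close to $p^0$.

If $s<1$, then $(*_s)$ holds for $p^0$, and hence for $p$. By Proposition 5, (2) and the Borel–Cantelli lemma, the projections of $\mu_p$ have dimension at least $s$. So $\dim\mu_p\ge s$.

If $s\ge1$, then $(*_1)$ holds for $p^0$ and $p$. Their projections are absolutely continuous, so the formula in (F3) applies to both. The exponents are continuous at $p^0$. The function $I$ is lower semicontinuous, since it is the relative entropy of two measures that depend weakly continuously on $p$. Hence
$$\liminf_{p\to p^0}\dim\mu_p\ge\dim\mu_{p^0}>s.\qquad\square$$

## 7. Sharpness

We construct the example in Theorem 1(3). Let
$$M_j=\begin{pmatrix}2&1\\1&1\end{pmatrix}\ (j\text{ odd}),\qquad M_j=\begin{pmatrix}1&1\\1&2\end{pmatrix}\ (j\text{ even}).$$
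These matrices have determinant 1, singular values in $(1/3,3)$, and no common eigenline.

Let $M^{(k)}$ be a product of $k$ of them, with independent fair choices of parity. Apply (F1) to the matrices $M_j/3$. It gives $c>0$ such that $\mathbb P(|M^{(k)}\theta|<2)\le e^{-2ck}$ for large $k$ and all unit vectors $\theta$. So if a set $D$ of unit vectors is covered by $e^{ck}$ sets of diameter $3^{-k}$, then
$$\mathbb P\big(|M^{(k)}\theta|<1\text{ for some }\theta\in D\big)\le e^{-ck}.\tag{13}$$

Fix $\gamma\in(0,1/4)$ with $20^{2\gamma}<e^c$. Fix $\varepsilon\in(0,1)$ and a large even $N$ with
$$\beta:=(1+\varepsilon)(1-2/N)^{-2}<\min\{e^c,N/2\}.$$
For small $r>0$ and $t\in[0,1]$, let $K$ be the attractor of the strongly irreducible system
$$x\mapsto rx,\qquad x\mapsto re^tx,\qquad g_j(x)=rM_jx+(1,-1)+\tfrac j{2N}(1,1)\quad(1\le j\le N).$$
For small $r$, the sets $g_jK$ are disjoint and their union $K'$ lies in $[\frac12,2]\times[-2,-\frac14]$. We may also assume $(N+2)(3r)^\gamma<1$, so that $K$ is covered by $O(\delta^{-\gamma})$ cylinders of diameter at most $\delta$.

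Put $\lambda_{m,n}=r^m(re^t)^n$. Then $K\setminus\{0\}$ is the union of the *pieces* $\lambda_{m,n}g_jK$ with $m,n\ge0$. Call $m+n$ the *length* of the piece.

**Choice of $t$.** We can choose $t$ and $c'>0$ so that
$$\big|\log|x|-\log|\lambda_{m,n}x'|\big|\ge c'(|m|+|n|)^{-6}\qquad\big(x,x'\in K',\ (m,n)\in\mathbb Z^2\setminus\{0\}\big).\tag{14}$$
For $n=0$ this holds because $r$ is small. For $n\ne0$, fix codings of $x$ and $x'$. These points have $t$-derivative $O(r)$. So the difference of logarithms is monotone in $t$, with derivative of modulus at least $1/2$.

Up to uniform error $\delta$, there are $O(\delta^{-2\gamma})$ such functions of $t$. The parameters for which one of them has modulus less than $\delta$ therefore have measure $O(\delta^{1/2})$. Take $\delta=c'(|m|+|n|)^{-6}$ and sum over $(m,n)$. For small $c'$ the total is less than 1, which proves (14).

By (14), the pieces are disjoint and relatively open in $K$. Also $\log r/\log(re^t)$ is irrational.

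**Dimensions of $K$.** The attractor $K''$ of the maps $g_j$ is strongly separated, so
$$\dim_HK''\ge s_0:=\frac{\log N}{\log(3/r)}.$$
For small $r$, the difference of any two points of $K''$ has coordinates of equal sign. Since $K''\subset K'$, the map $x\mapsto x/|x|$ is bi-Lipschitz on $K''$.

By irrationality, the ratios of consecutive numbers in $\{\lambda_{m,n}:m,n\ge0\}$ tend to 1. So every tangent at $0$ contains $\{\tau x/|x|:0\le\tau\le1,\ x\in K''\}$. Thus
$$s_0\le\dim_HK\le\gamma<1<1+s_0\le\dim_AK.$$

**Directions between pieces.** Let $D_k$ be the set of unit vectors parallel to $y-y'$, where $y$ lies in a piece of length at most $k$ and $y'\in K$ lies outside that piece. After rescaling, $y-y'$ has the form $x-\lambda x'$ with $x,x'\in K'$. Here $\lambda=0$, or $\lambda=\lambda_{m,n}$ with $m,n\ge-k$.

If $\lambda\notin[4^{-k},4^k]$, the direction is within $O(4^{-k})$ of that of $\pm x$ or $\pm x'$. Otherwise $|m|+|n|=O(k)$. In that case $|x-\lambda x'|\ge c''k^{-6}$, by (14) or by the disjointness of the sets $g_jK$. Knowing $\lambda$, and knowing $x$ and $x'$ to accuracy $20^{-k}$, then determines the direction to accuracy $O(k^65^{-k})$.

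So $D_k$ is covered by $O(k^220^{2\gamma k})$ sets of diameter $3^{-k}$, and (13) applies to it for large $k$.

**Tangents.** All but countably many $x\in K$ have a unique expansion $x=\lim h_1\circ\dots\circ h_k(0)$ with $h_i=\lambda_{m_i,n_i}g_{j_i}$. Put $M^{(k)}=M_{j_1}\cdots M_{j_k}$. Call $k$ *bad* for $x$ if $m_{k+1}+n_{k+1}>k$, or if $|M^{(k)}\theta|<1$ for some $\theta\in D_k$.

Suppose only finitely many $k$ are bad for $x$. For $y\in K\setminus\{x\}$, let $k$ be maximal with $y\in h_1\circ\dots\circ h_k(K)$. Since the pieces are relatively open, $k\to\infty$ as $y\to x$.

For large $k$, the vector $y-x$ is parallel to $M^{(k)}\theta$ for some $\theta\in D_k$. Since $\det M^{(k)}=1$ and $|M^{(k)}\theta|\ge1$, the sine of its angle with $M^{(k)}(1,1)$ is at most $\sqrt2/|M^{(k)}(1,1)|$. This tends to 0. The directions of $M^{(k)}(1,1)$ converge, because the matrices are positive. Hence every tangent at $x$ lies in a line.

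Finally, define $s_1$ by $(3r)^{s_1}=(1+\varepsilon)/N$. For small $r$ we have $s_1<s_0$. Note that
$$\sum_{j,m,n}(3r)^{s_1(1+m+n)}\le\beta.$$
By (13), the set of points for which $k$ is bad therefore has $s_1$-content at most
$$C\beta^k\Big(e^{-ck}+\sum_{l>k}(l+1)(2/N)^l\Big).$$
This is summable in $k$. So the points with infinitely many bad $k$ form a set of dimension at most $s_1<\dim_HK$. This completes the proof of Theorem 1. $\square$
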